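\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=.9in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\emp}{\emptyset}
\newcommand{\sbe}{\subseteq}
\DeclareMathOperator{\Des}{Des}

\begin{document}
\pagestyle{plain}

\title{A short proof of the binomial expansion\\ of descent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The descent polynomial $d(I;n)$ counts the permutations of $\{1,\dots,n\}$ whose descent set is $I$. Diaz-Lopez, Harris, Insko, Omar, and Sagan expanded it in the binomial basis centered at $m=\max I$, interpreted the coefficients combinatorially, and showed that all but the first are positive. We deduce their whole theorem from one observation about the descent at position $m$. The proof uses no induction, no relabeling bijection, and no prior knowledge that $d(I;n)$ is a polynomial. It also gives a closed formula for the coefficients. As a supplement, we show by elementary means that every root of $d(I;z)$ lies in the disc with diameter $[-1,m]$.
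\end{abstract}

\section{Introduction}
\label{sec:int}

Throughout, $I$ is a nonempty finite set of positive integers, and
$$
m=\max I,\qquad I^-=I-\{m\}.
$$
For integers $\ell,n$ we write $[\ell,n]=\{\ell,\ell+1,\dots,n\}$ and $[n]=[1,n]$. A permutation $\pi=\pi_1\dots\pi_n$ in the symmetric group $\fS_n$ has {\em descent set} $\Des\pi=\{i\mid \pi_i>\pi_{i+1}\}$. For any $J\sbe[n-1]$, put
$$
D(J;n)=\{\pi\in\fS_n\mid \Des\pi=J\},\qquad d(J;n)=\#D(J;n).
$$
For instance $d(\emp;n)=1$ and $d(\{m\};n)=\binom{n}{m}-1$. MacMahon~\cite{mac} showed that $d(I;n)$ is always a polynomial for $n>m$, now called the {\em descent polynomial}. Its systematic study began with Diaz-Lopez, Harris, Insko, Omar, and Sagan~\cite{dhios}. The theorem they single out as a main result is the following.

\begin{thm}[{\cite[Theorem 3.3]{dhios}}]
\label{th:main}
For $0\le k\le m$, let $a_k(I)$ be the number of $\pi\in D(I;2m)$ with
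$$
\{\pi_1,\dots,\pi_m\}\cap[m+1,2m]=[m+1,m+k].
$$
Then for all $n>m$,
\begin{equation}
\label{eq:main}
d(I;n)=\sum_{k=0}^m a_k(I)\binom{n-m}{k}.
\end{equation}
Moreover $a_0(I)=0$, and $a_k(I)>0$ for $1\le k\le m$.
\end{thm}

The empty set has to be left out, since its constant coefficient is $1$.

The proof in~\cite{dhios} draws on two earlier inductive results, one giving polynomiality and the degree and the other giving $D(I;n)\neq\emp$. It reduces to $n\ge 2m$, builds a bijection which relabels the large entries of a permutation, and checks by cases that the descent at $m$ survives. Separate arguments then handle $a_0(I)$ and positivity. The same relabeling underlies the versions of Kantarc{\i} O\u{g}uz~\cite{ogu}, Gaetz and Gao~\cite{gg}, and Poznanovi\'c et al.~\cite{prvw}. Bencs~\cite[Section 4]{ben} sorts permutations by the value of $\pi_{m+1}$ and then changes basis. This writes the coefficients as sums of nonnegative terms, but does not give their interpretation in $D(I;2m)$.

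Our proof records the first $m$ entries of a permutation by their set of values and their relative order. This device is standard and appears in~\cite[Proposition 2.1]{dhios}, and the idea of splitting the values at $m$ also comes from that paper. What we add is that, in these coordinates, the descent at $m$ is a condition in which the large values do not appear. Every assertion of Theorem~\ref{th:main} can be read off from that condition.

The paper is arranged as follows. Section~\ref{sec:coe} contains the complete proof of Theorem~\ref{th:main} and the formulas that come with it. Section~\ref{sec:roo}, which is not needed for that proof, applies the formulas to the roots of the descent polynomial. Section~\ref{sec:coq} collects some comments and a question.

\section{Coefficients}
\label{sec:coe}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $n>m$. A permutation $\pi\in\fS_n$ with $\pi_{m+1}<\dots<\pi_n$ amounts to a free choice of the set $S=\{\pi_1,\dots,\pi_m\}$ and of the relative order $\si\in\fS_m$ of $\pi_1\dots\pi_m$. In turn, $S$ amounts to a free choice of two sets of the same size,
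$$
T=[m]-S\ \sbe\ [m] \qquad\text{and}\qquad U=S-[m]\ \sbe\ [m+1,n].
$$
The descents of $\pi$ before position $m$ are those of $\si$. Now $\pi_m$ is the $\si_m$th smallest element of $S$, while $\pi_{m+1}$ is the smallest positive integer outside $S$. So $\pi_m<\pi_{m+1}$ exactly when $S$ contains $1,2,\dots,\si_m$. Hence
\begin{equation}
\label{eq:key}
\Des\pi=I \quad\Longleftrightarrow\quad \Des\si=I^-\ \text{ and }\ T\cap[\si_m]\neq\emp.
\end{equation}

The right side involves neither $U$ nor $n$. Let $A_k$ be the number of pairs $(\si,T)$ which satisfy it and have $\#T=k$. Then each $k$-element set $U\sbe[m+1,n]$ belongs to exactly $A_k$ members of $D(I;n)$. Taking $n=2m$ and $U=[m+1,m+k]$ shows that $A_k=a_k(I)$, and summing over all $U$ gives~\eqref{eq:main}.

Finally, $T=\emp$ never meets $[\si_m]$, while $T=[k]$ always does if $1\le k\le m$. So $a_0(I)=0$, and the other coefficients are positive provided some $\si$ has descent set $I^-$. To get one, cut $12\dots m$ after each position not in $I^-$ and reverse every piece.
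\end{proof}

To illustrate, take $I=\{1,3\}$, so that $\si$ is $213$ or $312$. The permutation $513246\in D(I;6)$ has $\si=312$, $T=\{2\}$, and $U=\{5\}$. For $\si=213$ the set $T\sbe[3]$ need only be nonempty, giving $3,3,1$ choices of sizes $1,2,3$. For $\si=312$ it must meet $\{1,2\}$, giving $2,3,1$ choices. Thus
$$
d(\{1,3\};n)=5\binom{n-3}{1}+6\binom{n-3}{2}+2\binom{n-3}{3}.
$$

Theorem~\ref{th:main} includes MacMahon's theorem, so from now on we evaluate descent polynomials at any complex $z$. Counting the choices that fail in~\eqref{eq:key} gives three more formulas. The last one is the recursion of~\cite[Proposition 2.1]{dhios}.

\begin{cor}
\label{co:form}
With both sums taken over $\si\in D(I^-;m)$, we have
\begin{align}
a_k(I)&=\sum_\si\left[\binom{m}{k}-\binom{m-\si_m}{k}\right],\label{eq:ak}\\
d(I;z)&=\sum_\si\left[\binom{z}{m}-\binom{z-\si_m}{m-\si_m}\right],\label{eq:dz}\\
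d(I;z)&=d(I^-;m)\binom{z}{m}-d(I^-;z).\label{eq:rec}
\end{align}
\end{cor}
\begin{proof}
It is enough to take $z=n>m$. For a given $\si$, there are $\binom{m-\si_m}{k}$ sets $T$ of size $k$ missing $[\si_m]$, and $\binom{n-\si_m}{m-\si_m}$ sets $S$ containing $[\si_m]$. The pairs $(\si,S)$ with $\Des\si=I^-$ and $S\supseteq[\si_m]$ encode precisely the elements of $D(I^-;n)$.
\end{proof}

\section{Roots}
\label{sec:roo}

It was conjectured in~\cite[Conjecture 4.3]{dhios} that each root $z_0$ of $d(I;z)$ satisfies $|z_0|\le m$ and $\fR(z_0)\ge-1$. Bencs~\cite{ben} proved the first bound and, for most $I$, the second. Jiradilok and McConville~\cite{jm} independently proved both, using Naruse's hook-length formula, their Slice and Push Inequality, and two analytic appendices.

The first bound is immediate from~\eqref{eq:dz}. Indeed, if $|z|>m$ then
$$
d(I;z)=\binom{z}{m}\sum_\si\left(1-\prod_{i=0}^{\si_m-1}\frac{m-i}{z-i}\right),
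$$
and each product has modulus less than $1$, so each summand has positive real part. This is essentially Bencs's estimate, with~\eqref{eq:dz} replacing his appeal to a monotonicity theorem for linear extensions. The next result contains both bounds.

\begin{thm}
\label{th:disc}
All roots of $d(I;z)$ lie in the disc
$$
\Delta=\left\{z\in\mathbb{C}\ \Big|\ \left|z-\frac{m-1}{2}\right|\le\frac{m+1}{2}\right\}.
$$
\end{thm}

As we recall it, this disc was proposed as a conjecture in the closing section of~\cite{ben}; we know of no earlier proof. It cannot be shrunk when $I=\{m\}$ with $m$ even, for then $-1$ and $m$ are both roots.

For $j\in[m]$ let $I_{<j}=I\cap[j-1]$ and $e_j=d(I_{<j};j)>0$, and define the rational functions
$$
\rho_j(z)=\frac{d(I_{<j};z)}{e_j\binom{z}{j}},\qquad \phi_j(z)=\frac{1-\rho_j(z)}{z-j}.
$$
Note that $\rho_j(j)=1$ and $\rho_1(z)=1/z$. We also set $\phi_0(z)=1/z$. By~\eqref{eq:rec},
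\begin{equation}
\label{eq:phi}
d(I_{<j}\cup\{j\};z)=e_j\binom{z}{j}(z-j)\,\phi_j(z).
\end{equation}
Since $\binom{z}{j+1}=\binom{z}{j}\frac{z-j}{j+1}$, it follows for $1\le j<m$ that $\rho_{j+1}$ is a positive multiple of $\phi_j$ if $j\in I$, and of $\rho_j/(z-j)$ if $j\notin I$. Iterating, for each $j\in[m]$ there is a constant $c>0$ with
\begin{equation}
\label{eq:run}
\rho_j(z)=\frac{c\,\phi_p(z)}{(z-j+1)\cdots(z-j+t)},\qquad\text{where } p=\max(I_{<j}\cup\{0\}),\quad t=j-1-p.
\end{equation}

We need three lemmas. Up to normalization, the expansion and inequality in the first are due to Jiradilok and McConville~\cite[Section 2]{jm}. We obtain them by dividing by $z-j$, without hook lengths.

\begin{lem}
\label{le:ga}
Fix $j\in[m]$. Let $b_0>\dots>b_s=0$ be the elements of $[0,j-1]-I$, and put $g_l(z)=1/\bigl((z-b_0)\cdots(z-b_l)\bigr)$. Then
$$
\phi_j=\sum_{l=0}^s\ga_l\, g_l,\qquad\text{where $\ga_0=1$ and $0\le\ga_{l+1}\le(l+1)\ga_l$ for $0\le l<s$.}
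$$
In particular $0\le \ga_l\le l!$.
\end{lem}
\begin{proof}
We induct on $j$, noting that $\phi_0$ has this form with $s=0$ and $b_0=0$. Take $p$ and $t$ as in~\eqref{eq:run}. Then $b_l=j-1-l$ for $l<t$, and $b_t,\dots,b_s$ are the nodes belonging to $\phi_p$. So~\eqref{eq:run} and induction give $\rho_j=\sum_{l=0}^s\alpha_l g_l$, where $\alpha_l=0$ for $l<t$, all $\alpha_l\ge0$, and $\alpha_{l+1}\le(l+1)\alpha_l$ for $t\le l<s$.

Starting from $\ga_{s+1}=0$, define $\ga_s,\dots,\ga_0\ge0$ by
$$
(j-b_l)\ga_l=\alpha_l+\ga_{l+1}.
$$
With $g_{-1}=1$ we have $(z-j)g_l=g_{l-1}-(j-b_l)g_l$, and so $(z-j)\sum_l\ga_lg_l=\ga_0-\rho_j$. Setting $z=j$ gives $\ga_0=1$. Thus $\sum_l\ga_lg_l=\phi_j$.

It remains to check that $\ga_{l+1}\le(l+1)\ga_l$. For $l<t$ the definition gives equality, and for $l=s$ the claim is trivial. For $t\le l<s$, downward induction on $l$ gives
\begin{align*}
(j-b_l)\ga_{l+1}&\le(j-b_{l+1}-1)\ga_{l+1}=\alpha_{l+1}+\ga_{l+2}-\ga_{l+1}\\
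&\le(l+1)(\alpha_l+\ga_{l+1})=(l+1)(j-b_l)\ga_l.\qedhere
\end{align*}
\end{proof}

The second lemma reduces estimates outside $\Delta$ to the two ends of its diameter.

\begin{lem}
\label{le:two}
Let $F$ be a finite sum of terms $f$, each a constant divided by a nonempty product of factors $z-b$ with $b\in[0,m-1]$. If $\sum_f|f(-1)|\le1$ and $\sum_f|f(m)|\le1$, then $|F(z)|<1$ for all $z\notin\Delta$.
\end{lem}
\begin{proof}
Write $z=\mu+Re^{i\theta}$ with $\mu=(m-1)/2$ and $R>(m+1)/2$, and let $\lambda=(1+\cos\theta)/2$. For $b\in[0,m-1]$,
$$
|z-b|^2=(1-\lambda)(R+b-\mu)^2+\lambda(R-b+\mu)^2>(1-\lambda)(b+1)^2+\lambda(m-b)^2.
$$
The weighted arithmetic-geometric mean inequality gives $|z-b|>(b+1)^{1-\lambda}(m-b)^\lambda$. Applying it once more, each nonzero term satisfies
$$
|f(z)|<|f(-1)|^{1-\lambda}|f(m)|^\lambda\le(1-\lambda)|f(-1)|+\lambda|f(m)|.
$$
Now sum over $f$.
\end{proof}

The third is an elementary count, for which we claim no novelty.

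\begin{lem}
\label{le:low}
If $J\sbe[n-1]$ has $r$ elements, then $d(J;n)\ge\binom{n-1}{r}$.
\end{lem}
\begin{proof}
Encode descent sets as words in $\mathsf{a}$ (ascent) and $\mathsf{d}$ (descent), and induct on $n$. If the word of $J$ has no factor $\mathsf{ad}$, then $J=[r]$, and choosing the $r$ entries before the $1$ gives equality. Otherwise the word is $u\,\mathsf{ad}\,v$. Inserting $n$ at the displayed letter of a permutation in $\fS_{n-1}$ with word $u\,\mathsf{a}\,v$ or $u\,\mathsf{d}\,v$ is an injection into $D(J;n)$. So $d(J;n)\ge\binom{n-2}{r-1}+\binom{n-2}{r}=\binom{n-1}{r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}]
Let $z\notin\Delta$. By~\eqref{eq:phi} with $j=m$, we must show that $\phi_m(z)\neq0$.

Suppose first that $m-1\notin I$. We apply Lemma~\ref{le:two} to $F=\rho_m$, written using~\eqref{eq:run} and the expansion $\phi_p=\sum_{l=0}^s\ga_lg_l$. At the point $m$ the terms are nonnegative and add up to $\rho_m(m)=1$. The term with $l=0$ then shows that $c\le t!\,(m-b_0)\le t!\,m$. Since $b_i+1\ge s+1-i$, the moduli of the terms at $-1$ add up to at most
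$$
\frac{t!\,m}{m(m-1)\cdots(m-t+1)}\sum_{l=0}^s\frac{l!}{(s+1)s\cdots(s+1-l)}
=\frac{m}{\binom{m}{t}}\cdot\frac{1}{s+1}\sum_{l=0}^s\binom{s}{l}^{-1}.
$$
This is at most $1$, because either $1\le t\le m-1$ or $m=1$. So $|\rho_m(z)|<1$ and $\phi_m(z)\ne0$.

Suppose now that $m-1\in I$. Lemma~\ref{le:ga} with $j=m$ gives $(z-b_0)\phi_m=1+F$, where
$$
F(z)=\sum_{l=1}^s\frac{\ga_l}{(z-b_1)\cdots(z-b_l)}.
$$
We may assume $s\ge1$, and we again check the hypotheses of Lemma~\ref{le:two}. Since $b_0\le m-2$ we have $m-b_i\ge i+2$. So the terms at $m$ add up to at most $\sum_{l\ge1}2/((l+1)(l+2))=1$.

At $-1$ we show that each of the $s$ terms has modulus at most $1/s$. For $l<s$ the modulus is at most $\binom{s}{l}^{-1}\le1/s$. For $l=s$, note that~\eqref{eq:rec} gives $d(I;0)=\pm1$ by induction on $\#I$. Letting $z\to0$ in~\eqref{eq:phi} with $j=m$ therefore gives $\ga_s=b_0\cdots b_{s-1}/e_m$. Put $r=\#I^-=m-1-s$. Since $b_i\le b_0-i$, the modulus of the last term is
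$$
\frac{b_0}{e_m}\prod_{i=1}^{s-1}\frac{b_i}{b_i+1}\le\frac{b_0}{e_m}\prod_{i=1}^{s-1}\frac{b_0-i}{b_0-i+1}=\frac{b_0-s+1}{e_m}\le\frac{r}{e_m}.
$$
By Lemma~\ref{le:low}, $e_m\ge\binom{r+s}{r}=\sum_i\binom{r}{i}\binom{s}{i}\ge rs$, as required. So $|F(z)|<1$ and $\phi_m(z)\neq0$.
\end{proof}

\section{Comments and open questions}
\label{sec:coq}

{\bf (1) Other centers.} Kantarc{\i} O\u{g}uz~\cite{ogu} states the expansion with any center $M>m$ as well. Our proof applies with $M$ in place of $m$, except that position $M$ must now be an ascent. The right side of~\eqref{eq:key} becomes $\Des\si=I$ and $T\cap[\si_M]=\emp$, so the coefficient of $\binom{n-M}{k}$ is $\sum_{\si\in D(I;M)}\binom{M-\si_M}{k}$.

\medskip

{\bf (2) Inversions.} In the notation of Section~\ref{sec:coe}, the number of inversions of $\pi$ is a function of $(\si,T)$ plus the number of pairs $x>y$ with $x\in U$ and $y\in[m+1,n]-U$. The second summand vanishes for $U=[m+1,m+k]$, and its generating function over all $k$-element sets $U$ is the $q$-analogue of $\binom{n-m}{k}$. So the same proof yields the $q$-analogue of Theorem~\ref{th:main} found by Gaetz and Gao~\cite[Theorem 5]{gg}.

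\medskip

{\bf (3) Peak polynomials.} Bounds like those of Section~\ref{sec:roo} have been conjectured for the roots of peak polynomials; see~\cite[Conjecture 4.2]{dhios}. Lemma~\ref{le:two} makes no use of permutations. Is there an analogue of Lemma~\ref{le:ga} that would let it be applied to peaks?

\begin{thebibliography}{9}

\bibitem{ben}
F. Bencs, Some coefficient sequences related to the descent polynomial, arXiv:1806.00689.

\bibitem{dhios}
A. Diaz-Lopez, P. E. Harris, E. Insko, M. Omar, and B. E. Sagan, Descent polynomials, {\em Discrete Math.} 342 (2019), 1674--1686; arXiv:1710.11033.

\bibitem{gg}
C. Gaetz and Y. Gao, On $q$-analogs of descent and peak polynomials, arXiv:1912.04933.

\bibitem{jm}
P. Jiradilok and T. McConville, Roots of descent polynomials and an algebraic inequality on hook lengths, {\em Electron. J. Combin.} 30(4) (2023), \#P4.41; arXiv:1910.14631.

\bibitem{ogu}
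E. Kantarc{\i} O\u{g}uz, Connecting descent and peak polynomials, arXiv:1806.05353.

\bibitem{mac}
P. A. MacMahon, {\em Combinatory Analysis}, Vol.~I, Cambridge University Press, 1915.

\bibitem{prvw}
S. Poznanovi\'c, M. Rodriguez Hertz, S. Valore-Caplan, and D. Wichmann, Descent polynomials for labeled trees, arXiv:2305.00148.

\end{thebibliography}

\end{document}
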